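\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathscr E}
\newcommand{\Sob}{\mathscr W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Dirichlet Principle for Inner Variations]{The Dirichlet Principle for Inner Variations:\\ Which Domains and Which Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec and Onninen proved that, in a simply connected planar domain, no change of variables lowers the Dirichlet energy of a Hopf harmonic mapping. They asked what happens in other domains and for other energies. We answer the first question completely, and the second for all smooth, isotropic, strongly elliptic integrands $W(Dh)$ in every dimension.

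The principle holds in every planar domain for changes of variables homotopic to the identity. Without the homotopy condition it holds in a bounded domain exactly when the domain is simply connected, apart from at most one puncture. For a general $W$, the principle holds if and only if the dimension is two and $W$ solves an explicit equation of Monge--Amp\`ere type. It is thus true for the conformally invariant planar energies and for the area of two-dimensional graphs. It is false, even infinitesimally, for the $p$-harmonic energy in $\R^n$, $1<p<\infty$, $n\geqslant2$, unless $n=p=2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Consider a stored energy
\[
\E[h]=\int_\Omega W(Dh)\,dx,\qquad h\colon\Omega\to\R^n,\quad \Omega\subset\R^n,\quad n\geqslant2 .
\]
In Nonlinear Elasticity and in Geometric Function Theory one often cannot add a test function to $h$ without leaving the class of admissible deformations. What remains available is to replace $h$ by $h\circ f$, where $f$ is a change of variables in $\Omega$. The first variation with respect to $f$ vanishes when
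\begin{equation}\label{inner}
\dv\Sigma(Dh)=0,\qquad\text{where}\quad \Sigma(A)=W(A)\,I-A^{T}DW(A),
\end{equation}
in the sense of distributions. We call $\Sigma$ the \emph{energy-momentum tensor}, and the solutions of \eqref{inner} \emph{inner-stationary}. For the planar Dirichlet energy, $W(A)=\frac12|A|^2$, equation \eqref{inner} says that $h_z\overline{h_{\bar z}}$ is holomorphic. Its $\Sob^{1,2}_\loc$-solutions are the \emph{Hopf harmonics}.

Iwaniec and Onninen \cite[Theorem 1.12]{IO} proved that a Hopf harmonic in a simply connected domain minimizes the energy among its inner variations. For other domains they needed a hypothesis on the trajectories of $h_z\overline{h_{\bar z}}\,dz^2$ that excludes recurrence. They raised two questions.
\begin{itemize}
\item Does their theorem hold in multiply connected domains \cite[Question 1.13]{IO}?
\item For a general stored energy, does \eqref{inner} imply minimality among inner variations? This is their \emph{General Dirichlet Principle} \cite[Question 1.3]{IO}.
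\end{itemize}

\begin{definition}
A \emph{change of variables} is a $\mathscr C^\infty$-diffeomorphism $f$ of $\Omega$ onto itself which is the identity outside a compact set. It is \emph{untwisted} if it is homotopic to the identity in $\Omega$ by a homotopy that fixes every point outside some compact set.
\end{definition}

In a simply connected planar domain all changes of variables are untwisted: pass to the disk or the plane and use the linear homotopy. In any domain, $x+\varepsilon\eta(x)$ is untwisted when $\eta\in\mathscr C_0^\infty$ and $\varepsilon$ is small. We always compare $\E[h\circ f]$ and $\E[h]$ on a relatively compact open set containing the support of $f-\id$, so the total energy need not be finite.

\subsection{Planar Dirichlet Energy}
The first question is answered by the next two theorems, in which $W(A)=\frac12|A|^2$.

\begin{theorem}[Arbitrary Domains]\label{thmA}
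Let $h$ be Hopf harmonic in a domain $\Omega\subset\C$ and let $f$ be untwisted. Then
\[
\E[h\circ f]-\E[h]\;\geqslant\;2\int_\Omega\big(|h_z|-|h_{\bar z}|\big)^2\!\circ f\;\;|f_{\bar z}|^2\;\geqslant\;0 .
\]
In particular, if $J_h\neq0$ almost everywhere and $f\ne\id$, then $\E[h\circ f]>\E[h]$.
\end{theorem}

\begin{theorem}[Arbitrary Changes of Variables]\label{thmB}
Let $\Omega\subset\C$ be a bounded domain. The inequality $\E[h\circ f]\geqslant\E[h]$ holds for all Hopf harmonics $h\in\Sob^{1,2}(\Omega)$ and all changes of variables $f$ if and only if $\Omega$ is simply connected, or is a simply connected domain with one point removed.
\end{theorem}

\subsection{The General Dirichlet Principle}
Our standing assumptions on the integrand are:
\begin{itemize}
\item[(W1)] $W\in\mathscr C^1(\R^{n\times n})\cap\mathscr C^\infty(\R^{n\times n}\setminus\{0\})$ and $W(0)=0$;
\item[(W2)] $W(PAQ)=W(A)$ for all $P,Q\in O(n)$;
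\item[(W3)] $D^2W(A)[a\otimes b,a\otimes b]>0$ whenever $A$, $a$, $b$ are nonzero.
\end{itemize}
There is no growth condition. Affine maps are inner-stationary, so the nonstrict form of (W3) is necessary for any Dirichlet Principle.

We write $W(\lambda_1,\dots,\lambda_n)=W(\diag\lambda)$, denote the partial derivatives of this function by subscripts, and put
\[
\omega(t)=W(t,0,\dots,0).
\]
The operator norm of $A$ is $\|A\|$ and its Hilbert--Schmidt norm is $|A|$. Here is the main result.

\begin{theorem}[General Dirichlet Principle]\label{thmC}
Under {\rm(W1)--(W3)} the following statements are equivalent.
\begin{enumerate}[\rm(A)]
\item $\E[h\circ f]\geqslant\E[h]$ for every domain $\Omega\subset\R^n$, every locally Lipschitz inner-stationary $h$, and every untwisted $f$.
\item For every rectangular box $\Omega$, every Lipschitz inner-stationary $h$, and every $\eta\in\mathscr C_0^\infty(\Omega,\R^n)$, we have $\E[h\circ(\id+\varepsilon\eta)]\geqslant\E[h]$ for all sufficiently small $\varepsilon$.
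\item $n=2$ and, for all $\lambda_1,\lambda_2>0$,
\begin{equation}\label{MA}
\lambda_1\lambda_2\,W_{11}W_{22}=(W_1-\lambda_2W_{12})(W_2-\lambda_1W_{12}).
\end{equation}
\item $n=2$ and there is a continuous function $c\colon[0,1]\to\R$ such that
\begin{equation}\label{envelope}
W(A)=\max_{0\leqslant\rho\leqslant1}\big\{\,\omega(\rho\|A\|)+c(\rho)\,|\det A|\,\big\}.
\end{equation}
\end{enumerate}
If they fail, then some Lipschitz inner-stationary map of a box has a strictly negative second inner variation.
\end{theorem}

\begin{corollary}\label{cor}
The Dirichlet Principle {\rm(A)}
\begin{enumerate}[\rm(i)]
\item holds for $W(A)=|A|^p$, $1<p<\infty$, if and only if $n=p=2$;
\item holds for every planar integrand that satisfies {\rm(W1)--(W3)} and is homogeneous of degree two;
\item holds for the area of the graph of $h\colon\Omega\subset\R^2\to\R^m$, for every $m\geqslant2$.
\end{enumerate}
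\end{corollary}

So the principle fails for the Dirichlet energy in $\R^3$, and for the conformally invariant $n$-harmonic energy with $n\geqslant3$. On the other hand, it holds for the area, which is not conformally invariant in the domain, and whose critical graphs in higher codimension can be unstable under general variations \cite{LO}.

\subsection{Earlier Work and Scope}
The length-area argument behind Theorem \ref{thmA} is classical. That theorem can be derived by combining the computation in \cite[Section 12]{IO} with the main inequality of Reich and Strebel \cite{RS}. It is also closely related to the heights theorem and to the Dirichlet Principle for measured foliations \cite{MS,GL}. We obtain it as the linear case of our argument. The main inequality has been applied to uniqueness of harmonic maps by Markovi\'c and Mateljevi\'c \cite{MM}, to minimal surfaces by Markovi\'c and Sagman \cite{MSa}, and to mean distortion energies by Martin and Yao \cite{MY}.

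The inner variational equation is known to be elliptic for planar conformally invariant integrands, see Guerra and Tione \cite{GT}, and for the area, see Tione \cite{T}. Those papers concern regularity, and use ideas of \v Sver\'ak \cite{Sv}, as does our Step 1 in Section \ref{secLA}. The folded maps in Section \ref{secNeg} come from Gromov's flexibility of equidimensional isometries \cite[\S2.4.11]{G}, see also \cite{DM,KSS}. To our knowledge the classifications in Theorems \ref{thmB} and \ref{thmC} are new.

Theorem \ref{thmC} does not cover anisotropic integrands, nor those which are infinite on singular matrices, such as the neo-Hookean one. As in \cite{IO}, no sign condition is imposed on $J_h$, and our counterexamples use this freedom.

\section{A Twist of an Annulus}\label{secTwist}
The simplest example shows why the homotopy class matters. In an annulus centered at the origin write $z=e^{u+i\theta}$, and let $h=e^{i(\theta+Nu)}$ with $N>0$. Then $h_z\overline{h_{\bar z}}=(N-i)^2/(4z^2)$, so $h$ is Hopf harmonic. Let $\psi(u)$ be smooth, equal to $0$ near the inner boundary and to $1$ near the outer one. The Dehn twist
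\begin{equation}\label{twist}
f\colon(u,\theta)\mapsto\big(u,\theta-2\pi\psi(u)\big)
\end{equation}
is a change of variables, and
\begin{equation}\label{twistenergy}
\E[h\circ f]-\E[h]=\pi\int\big[(N-2\pi\psi')^2-N^2\big]\,du=-4\pi^2N+4\pi^3\int(\psi')^2\,du .
\end{equation}
This is negative for large $N$. The vertical trajectories here are spirals joining the two boundary circles. Hence \cite[Theorem 13.1]{IO}, on differentials of Strebel type, is to be understood for untwisted changes of variables.

\section{The Energy-Momentum Tensor}
By (W2), if $A=P\diag(\lambda)Q^T$ with $P,Q\in O(n)$, then
\[
\Sigma(A)=Q\diag(\sigma_1,\dots,\sigma_n)Q^T,\qquad\sigma_i=W-\lambda_iW_i .
\]
In particular $\Sigma(A)$ is symmetric and depends only on $A^TA$. The function $W(\lambda)$ is even in each variable, and $W_{ii}>0$ for $\lambda\ne0$ by (W3). Hence
\begin{equation}\label{mono}
\partial\sigma_i/\partial\lambda_i=-\lambda_iW_{ii}<0\qquad\text{for }\lambda_i>0 .
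\end{equation}
Adding $s\,e_1\otimes e_2$ to $\diag\lambda$ increases $\lambda_1^2+\lambda_2^2$ by $s^2$ and preserves $\lambda_1\lambda_2$. If $\lambda_1>\lambda_2\geqslant0$, the second derivative of $W$ in this direction is therefore $(\lambda_1W_1-\lambda_2W_2)/(\lambda_1^2-\lambda_2^2)$. This gives the Baker--Ericksen inequality
\begin{equation}\label{BE}
\sigma_1<\sigma_2\qquad\text{for }\lambda_1>\lambda_2\geqslant0 .
\end{equation}
It follows that $\omega'>0$ and $\omega''>0$ on $(0,\infty)$, so $\omega$ is a homeomorphism of $[0,\infty)$. Define $\kappa$ by
\[
\kappa(\omega(t))=\omega(t)-t\omega'(t).
\]
Then $\kappa$ is continuous and $\kappa(0)=0$. On $(0,\infty)$ it is smooth and negative, with $\kappa'=-t\omega''/\omega'<0$. The relation $\sigma_1=\kappa(\sigma_2)$ holds at $\lambda=(t,0,\dots,0)$. Everything will depend on whether it persists for matrices of higher rank.

\begin{definition}
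Let $d=\min\{n,3\}$. A \emph{flexible state} is a point $\lambda=(\lambda_1,\dots,\lambda_d,0,\dots,0)$, with $\lambda_1,\dots,\lambda_d>0$, at which
\[
\lambda_1>\lambda_2,\qquad 0<\sigma_2<\omega(\lambda_1),
\]
and the map $(\lambda_1,\dots,\lambda_d)\mapsto(\sigma_1,\sigma_2)$ has rank two.
\end{definition}

\subsection{Higher Dimensions}
\begin{lemma}\label{high}
If $n\geqslant3$, a flexible state exists.
\end{lemma}

\begin{proof}
Near $(1,0,\dots,0)$, symmetry and evenness give
\[
W(\lambda_1,\lambda_2,\lambda_3,0,\dots,0)=\omega(\lambda_1)+b(\lambda_1)(\lambda_2^2+\lambda_3^2)+\cdots,\qquad b>0,
\]
where the dots are of order four in $(\lambda_2,\lambda_3)$. Thus
\[
\sigma_1=\omega-\lambda_1\omega'+(b-\lambda_1b')(\lambda_2^2+\lambda_3^2)+\cdots,\qquad
\sigma_2=\omega+b\,(\lambda_3^2-\lambda_2^2)+\cdots .
\]
At $(1,2r,r)$ we have $\sigma_2=\omega(1)-3b(1)r^2+O(r^4)$. The Jacobian of $(\sigma_1,\sigma_2)$ in the directions $(1,0,0)$ and $(0,1,-2)$ equals $8b(1)\omega''(1)r+O(r^3)$. This state is flexible for small $r>0$.
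\end{proof}

\subsection{The Plane}
\begin{lemma}\label{plane}
For $n=2$, each of {\rm(C)} and {\rm(D)} is equivalent to the absence of flexible states. In that case:
\begin{enumerate}[\rm(a)]
\item $\sigma_2\geqslant0$ and $\sigma_1=\kappa(\sigma_2)$ whenever $\lambda_1\geqslant\lambda_2\geqslant0$, and $\sigma_2=0$ exactly when $\lambda_1=\lambda_2$;
\item $\kappa$ is smooth on $[0,\infty)$ with $\kappa'(0)=-1$, and $\omega'(t)/t$ has a finite positive limit as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobian of $(\sigma_1,\sigma_2)$ is the difference of the two sides of \eqref{MA}. So (C) excludes flexible states.

Suppose (D) holds. Let $\rho$ attain the maximum at a point with $\lambda_1>\lambda_2>0$. There $W$ touches $\omega(\rho\lambda_1)+c(\rho)\lambda_1\lambda_2$ from above, so the two functions have the same gradient. Hence $\sigma_2=\omega(t)$ and $\sigma_1=\omega(t)-t\omega'(t)$ with $t=\rho\lambda_1$. Thus $\sigma_1=\kappa(\sigma_2)$, which again excludes flexible states.

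From now on assume that there is no flexible state. By \eqref{mono}, $\sigma_2$ decreases strictly in $\lambda_2$, starting from $\sigma_2(\lambda_1,0)=\omega(\lambda_1)$. So the Jacobian vanishes wherever $\lambda_1>\lambda_2>0$ and $\sigma_2>0$.

\emph{Proof of} (a). Fix $s=\omega(t)>0$. Since $\sigma_2(t,t)<s$, there is a maximal interval $(t,\lambda^*)$ on which $\sigma_2(\lambda_1,\lambda_1)<s$. For $\lambda_1$ in this interval the equation $\sigma_2=s$ has a unique solution $\lambda_2\in(0,\lambda_1)$. These solutions form a smooth curve issuing from $(t,0)$. Along it $\sigma_1$ is constant, because the Jacobian vanishes, and so $\sigma_1=\kappa(s)<0$. If $\lambda^*$ were finite, the curve would end at $(\lambda^*,\lambda^*)$, where $\sigma_1=\sigma_2=s>0$. Thus $\lambda^*=\infty$.

A state with $\lambda_1\geqslant\lambda_2\geqslant0$ and $\sigma_2=s$ has $\lambda_1\geqslant t$, so it lies on this curve or is its initial point. Hence $\sigma_1=\kappa(\sigma_2)$ wherever $\sigma_2>0$, and $\sigma_2\leqslant0$ on the diagonal. For fixed $\lambda_1>0$, the function $\sigma_2$ therefore has a zero $\lambda_2\in(0,\lambda_1]$. There $\sigma_1=0$ by continuity, and \eqref{BE} forces $\lambda_2=\lambda_1$. This proves (a). Condition (C) follows for $\lambda_1>\lambda_2$, and then everywhere by symmetry and continuity.

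\emph{Proof of} (b). The map $\lambda_2\mapsto\sigma_2(1,\lambda_2)$ is a local diffeomorphism at $\lambda_2=1$. By (a), $\kappa$ is therefore smooth up to $0$. At $(1,1)$ we have $\partial_2\sigma_1=\partial_1\sigma_2$ by symmetry, and $\partial_1\sigma_2=-\partial_2\sigma_2$ because $\sigma_2$ vanishes on the diagonal. Hence $\kappa'(0)=-1$. Now
\[
t\omega'=\omega-\kappa(\omega)=2\omega+O(\omega^2),\qquad\omega=O(t).
\]
So $\log(\omega/t^2)$ has a bounded derivative near $0$, and (b) follows.

\emph{Proof of} (D). For $\lambda_1>\lambda_2>0$ set
\begin{equation}\label{rho}
t=\omega^{-1}(\sigma_2),\qquad\rho=t/\lambda_1,\qquad c=W_2/\lambda_1 .
\end{equation}
By (a) and \eqref{mono}, the pair $(\lambda_1,\rho)\in(0,\infty)\times(0,1)$ is a global coordinate system on this sector. The identities $\sigma_2=\omega(t)$ and $\sigma_1=\omega(t)-t\omega'(t)$ give
\begin{equation}\label{touch}
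W=\omega(\rho\lambda_1)+c\lambda_1\lambda_2,\qquad W_1=\rho\,\omega'(t)+c\lambda_2,\qquad W_2=c\lambda_1 .
\end{equation}
Differentiating the first equation and using the other two, we get $\omega'(t)\,d\rho+\lambda_2\,dc=0$. So $c$ depends only on $\rho$. It extends continuously to $[0,1]$, as one sees by taking $\lambda_1=1$ in \eqref{rho}.

For fixed $\lambda_1>0$, the affine functions $\lambda_2\mapsto\omega(\rho\lambda_1)+c(\rho)\lambda_1\lambda_2$, $0\leqslant\rho\leqslant1$, are exactly the tangents to the convex function $W(\lambda_1,\cdot)$ at the points of $[0,\lambda_1]$. This is \eqref{envelope}.
\end{proof}

\begin{lemma}\label{support}
Suppose $n=2$ and there is no flexible state. Let $A$ have singular values $\lambda_1\geqslant\lambda_2$, and let $e$ be a unit vector with $|Ae|=\lambda_1$. Put $t=\omega^{-1}(\sigma_2)$ and $\xi=te$. Then
\begin{equation}\label{form}
\Sigma(A)=\omega(t)\,I-t\omega'(t)\,e\otimes e,
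\end{equation}
and for every matrix $F$ with $\det F>0$,
\begin{equation}\label{supp}
W(AF)\geqslant\omega(|F^T\xi|)+\big(W(A)-\omega(t)\big)\det F .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{form} restates Lemma \ref{plane}(a). For \eqref{supp} we may assume $A\neq0$. With $\rho=t/\lambda_1$ we have $\xi=\rho A^T(Ae/\lambda_1)$, so $|F^T\xi|\leqslant\rho\|AF\|$. By \eqref{touch}, $W(A)-\omega(t)=c(\rho)|\det A|$. Now apply \eqref{envelope} to $AF$.
\end{proof}

\section{Facts about Quadratic Differentials}
Let $\varphi\not\equiv0$ be holomorphic in the unit disk. Horizontal arcs are those along which $\im(\sqrt\varphi\,dw)=0$, and vertical arcs those along which $\re(\sqrt\varphi\,dw)=0$. Both are geodesics of the metric $|\varphi|^{1/2}|dw|$. A trajectory is \emph{critical} if it ends at a zero of $\varphi$; there are only countably many of these. We quote two results of Strebel \cite[Theorems 14.2.1 and 15.1]{St}.
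\begin{itemize}
\item Two points of the disk are joined by at most one geodesic arc.
\item Every noncritical trajectory is a cross cut of the disk.
\end{itemize}
They have the following standard consequence, compare \cite{MS}.

\begin{lemma}\label{height}
Let $\gamma$ be a compact horizontal arc of $\varphi$-length $L$ containing no zero of $\varphi$. If a piecewise $\mathscr C^1$ curve $\gamma^*$ joins the endpoints of $\gamma$ and avoids the zeros, then $\int_{\gamma^*}|\re(\sqrt\varphi\,dw)|\geqslant L$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by $\varphi$-length $s$. A vertical trajectory meets any horizontal arc at most once. So, for all but countably many $s\in(0,L)$, the vertical trajectory $\ell_s$ through $\gamma(s)$ is a cross cut that separates the endpoints of $\gamma$. It therefore meets $\gamma^*$.

Divide $\gamma^*$ into finitely many arcs, each lying in an open rectangle of a natural parameter $\zeta=\int\sqrt\varphi\,dw$. The trajectory $\ell_s$ meets such a rectangle in at most one vertical segment. The map sending $s$ to the value of $\re\zeta$ on that segment is defined on an open set, is injective, and is locally an isometry. Hence the set of $s$ for which $\ell_s$ meets a given arc has measure at most $\int|d\re\zeta|$ over that arc. Summing over the arcs gives the lemma.
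\end{proof}

\section{A Nonlinear Length-Area Inequality}\label{secLA}

\begin{proposition}\label{LA}
Suppose $n=2$ and there is no flexible state. Let
\[
\Sigma=\omega(t)I-t\omega'(t)\,e\otimes e,\qquad t\geqslant0,\quad|e|=1,
\]
be a locally bounded, divergence free field in a domain $\Omega\subset\C$. Put $\xi=te$ and $X=\omega'(t)e$; these vectors are determined up to a common sign. Then, for every untwisted $f$,
\begin{equation}\label{cross}
\int_\Omega\Big(\big|\,\xi(f(z))\cdot Df(z)X(z)\big|-\xi(z)\cdot X(z)\Big)\,dx\,dy\;\geqslant\;0 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Sigma\not\equiv0$.

\smallskip
\textbf{Step 1.} \emph{The traceless part of $\Sigma$ is quasiregular.}
Write $e=(\cos\vartheta,\sin\vartheta)$, and set
\[
m=\tfrac12(\Sigma_{11}+\Sigma_{22}),\qquad
\Phi=\tfrac12(\Sigma_{22}-\Sigma_{11})+i\Sigma_{12}=\tfrac12t\omega'(t)\,e^{-2i\vartheta}.
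\]
The equation $\dv\Sigma=0$ reads $\Phi_{\bar z}=m_z$. With $s=\omega(t)$ we have $2|\Phi|=s-\kappa(s)$ and $2m=s+\kappa(s)$. Hence $m=\mu(|\Phi|)$, where $\mu'=(1+\kappa')/(1-\kappa')$. By Lemma \ref{plane}(b), $\kappa'$ is continuous and negative on $[0,\infty)$. So $|\mu'|\leqslant k<1$ on each bounded interval.

In a disk compactly contained in $\Omega$ there is a Lipschitz function $G$ with $G_z=\Phi$ and $G_{\bar z}=m$. Its differences $G^a=G(\cdot+a)-G$ satisfy $|G^a_{\bar z}|\leqslant k|G^a_z|$. The Caccioppoli inequality bounds $DG^a$ in $\mathscr L^2_\loc$ by $C|a|$. Thus $\Phi\in\Sob^{1,2}_\loc$, and
\[
|\Phi_{\bar z}|=|m_z|\leqslant\tfrac k2\big(|\Phi_z|+|\Phi_{\bar z}|\big),\qquad\text{so}\qquad|\Phi_{\bar z}|\leqslant\tfrac k{2-k}|\Phi_z| .
\]
By the Sto\"\i low factorization \cite[Chapter 5]{AIM}, $\Phi$ is locally a holomorphic function of a quasiconformal map. So $\Phi$ is continuous, its zero set $Z$ is discrete, and its winding number about each zero is positive.

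\smallskip
\textbf{Step 2.} \emph{A holomorphic quadratic differential.}
Off $Z$, the fields $\xi$ and $X$ have local branches which are continuous and of class $\Sob^{1,2}$. Since $\Sigma=\omega(|\xi|)I-\xi\otimes X$, we find
\[
0=(\dv\Sigma)_i=-(\dv X)\,\xi_i+\sum_jX_j(\partial_i\xi_j-\partial_j\xi_i).
\]
The first term is parallel to $\xi$ and the second is orthogonal to it. Both must vanish, so the forms
\[
\alpha=\xi_1dx+\xi_2dy,\qquad\beta=X_1dy-X_2dx
\]
are closed. Moreover $\alpha\wedge\beta=\xi\cdot X\,dx\wedge dy$, and
\begin{equation}\label{ab}
\alpha+i\beta=\tfrac12\big(t+\omega'(t)\big)e^{-i\vartheta}dz+\tfrac12\big(t-\omega'(t)\big)e^{i\vartheta}d\bar z .
\end{equation}

Let $K\subset\Omega$ be a compact set outside which the homotopy from $\id$ to $f$ is stationary. Choose a domain $U\Subset\Omega$ containing the set swept out by $K$ during the homotopy. The homotopy then restricts to $U$.

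By Lemma \ref{plane}(b), the coefficient $\frac{t-\omega'(t)}{t+\omega'(t)}e^{2i\vartheta}$ has modulus at most some $k'<1$ on $U$. Extend it by zero, and let $\chi$ be a quasiconformal map of $\C$ with this Beltrami coefficient \cite[Chapter 5]{AIM}. A local primitive $\zeta$ of $\alpha+i\beta$ is a $\mathscr C^1$-diffeomorphism with the same coefficient, so $\zeta\circ\chi^{-1}$ is conformal. Consequently $\chi$ is a $\mathscr C^1$-diffeomorphism on $U\setminus Z$, and
\[
\varphi=\big((\zeta\circ\chi^{-1})'\big)^2
\]
is single valued, holomorphic and zero free on $\chi(U\setminus Z)$. It satisfies $\chi^*(\sqrt\varphi\,dw)=\pm(\alpha+i\beta)$.

As $\int|\varphi|=\int_U\xi\cdot X<\infty$, the function $\varphi$ is meromorphic on $\chi(U)$. By \eqref{ab}, $(\varphi\circ\chi)\chi_z^2$ is a positive multiple of $\Phi$. The image under $\chi$ of a small circle about a point of $Z$ is a positively oriented regular Jordan curve. Its tangent turns exactly once and $|\chi_{\bar z}|<|\chi_z|$, so $\chi_z$ has winding number zero on that circle. By Step 1, $\varphi$ has a zero at each point of $\chi(Z\cap U)$. In particular $\varphi$ is holomorphic in $\chi(U)$.

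\smallskip
\textbf{Step 3.} \emph{An estimate along one trajectory.}
On the universal cover $\widetilde U$, let $\varrho(p,p')$ be the infimum of $\int|\alpha|$ over piecewise $\mathscr C^1$ curves from $p$ to $p'$. The function $|\alpha|$ is continuous on tangent vectors. So the infimum may be taken over curves that avoid the points lying above $Z$, except possibly at their ends.

Lift the homotopy, starting from the identity, to get a lift $\tilde f$ of $f$ commuting with the deck transformations. The function $\delta(p)=\varrho(p,\tilde f(p))$ descends to a continuous function on $U$ which vanishes outside $K$. It is therefore bounded.

Put $Y=X/(\xi\cdot X)$. Since $\alpha(Y)=1$ and $\beta(Y)=0$, this is the unit horizontal field in each natural parameter. Define
\[
q=|\,\xi(f)\cdot Df\,Y|-1 .
\]
Let $\gamma\colon[0,L]\to U\setminus Z$ be an integral curve of a branch of $Y$, and let $\tilde\gamma$ be a lift. Lemma \ref{height}, applied on the universal cover of $\chi(U)$, gives $\varrho(\tilde\gamma(0),\tilde\gamma(L))\geqslant L$. Compare this with the route along $\tilde f\circ\tilde\gamma$. The triangle inequality yields
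\begin{equation}\label{line}
\int_0^Lq(\gamma(s))\,ds\;\geqslant\;-\delta(\gamma(0))-\delta(\gamma(L)).
\end{equation}

\smallskip
\textbf{Step 4.} \emph{Averaging.}
Pass to the two-sheeted cover of $U\setminus Z$ on which $Y$ is single valued. The local flow $T_s$ of $Y$ preserves the finite measure $d\mathfrak m=\alpha\wedge\beta$. The function $q$ is $\mathfrak m$-integrable, and \eqref{cross} amounts to $\int q\,d\mathfrak m\geqslant0$.

Discard the critical trajectories, which form a null set. Let $(-\tau_-(p),\tau_+(p))$ be the maximal interval of the orbit of $p$. If $\tau_+$ or $\tau_-$ is finite, then in that direction the orbit leaves every compact subset of $U$. It thus ends in the region where $q=\delta=0$. There are three invariant sets to consider.

\emph{Exactly one of $\tau_\pm$ is finite.} This set is null. Indeed, the sets $\{j<\tau_-\leqslant j+1,\ \tau_+=\infty\}$, $j=0,1,\dots$, are disjoint and have equal measure, and similarly with the signs exchanged.

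\emph{Both are finite.} Call this set $S_1$. By \eqref{line}, the integral of $q$ over each full orbit is nonnegative. The lifetime $\tau_-+\tau_+$ is constant along orbits, so Fubini's theorem gives
\[
\int_{S_1}q\,d\mathfrak m=\int_{S_1}\frac1{\tau_-+\tau_+}\int_{-\tau_-}^{\tau_+}q(T_sp)\,ds\,d\mathfrak m(p)\geqslant0 .
\]

\emph{Both are infinite.} This set $S_2$ accounts for the closed and the recurrent trajectories. For every $L>0$,
\[
\int_{S_2}q\,d\mathfrak m=\frac1L\int_{S_2}\int_0^Lq(T_sp)\,ds\,d\mathfrak m(p)\geqslant-\frac{2\,\mathfrak m(S_2)\max\delta}{L}.
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

In the setting of the proposition, convexity of $\omega$ and the equality $|X|=\omega'(t)$ give, pointwise,
\[
\omega\big(|Df^T\xi(f)|\big)\geqslant\omega(t)+\omega'(t)\big(|Df^T\xi(f)|-t\big)\geqslant\omega(t)+|\xi(f)\cdot Df\,X|-\xi\cdot X .
\]
Therefore, for every open $U\Subset\Omega$ containing the support of $f-\id$,
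\begin{equation}\label{scalar}
\int_U\omega\big(|Df^T\xi(f)|\big)\;\geqslant\;\int_U\omega(t).
\end{equation}

\section{Flexible States Cause Instability}\label{secNeg}

\begin{proposition}\label{neg}
If a flexible state exists, then there are a box $B\subset\R^n$, a Lipschitz inner-stationary map $h\colon B\to\R^n$, and $\eta\in\mathscr C_0^\infty(B,\R^n)$ such that
\[
\frac{d^2}{ds^2}\,\E[h\circ(\id+s\eta)]\Big|_{s=0}<0 .
\]
\end{proposition}

We shall find a layer whose energy is a concave function of its width. A flexible state allows us to join two such layers by a slab. Translating the slab widens one layer and narrows the other, and this lowers the energy.

Fix a flexible state $\lambda$, with corresponding values $\sigma_1,\sigma_2$. Put $t=\omega^{-1}(\sigma_2)$, so that $0<t<\lambda_1$. The first two coordinates of $\R^n$ are denoted by $x,y$.

\subsection{A Concave Layer}
For $L$ near $2$ and small $\varepsilon$, consider the problem
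\begin{equation}\label{layer}
\dv\Big(\omega'(|\nabla v|)\frac{\nabla v}{|\nabla v|}\Big)=0\quad\text{in }\R\times(0,L),\qquad v=tx+\varepsilon\sin x\quad\text{for }y=0,L,
\end{equation}
with $v-tx$ odd and $2\pi$-periodic in $x$. The linearization at $v=tx$ is $\omega''(t)\partial_x^2+t^{-1}\omega'(t)\partial_y^2$. By Schauder theory it is an isomorphism between the corresponding H\"older spaces with zero boundary values.

After the substitution $y=L\tau$, the implicit function theorem gives solutions $v_L(x,L\tau)=V_L(x,\tau)$ which depend smoothly on $(\varepsilon,L)$ in $\mathscr C^{4,1/2}$. With $\nu^2=t\omega''(t)/\omega'(t)$ and $\nu>0$,
\[
v_L=tx+\varepsilon w+O(\varepsilon^2),\qquad w=\sin x\;\frac{\cosh\nu(y-L/2)}{\cosh(\nu L/2)} .
\]
Let $\mathcal I(L)$ be the integral of $\omega(|\nabla v_L|)$ over one period. In its Taylor expansion, the term $\omega'(t)\,\partial_x(v_L-tx)$ integrates to zero. Thus
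\begin{align*}
\mathcal I(L)&=2\pi\omega(t)L+\frac{\varepsilon^2}2\iint\Big(\omega''(t)w_x^2+\frac{\omega'(t)}tw_y^2\Big)+O(\varepsilon^3)\\
&=2\pi\omega(t)L+\varepsilon^2\,\frac{\pi\nu\,\omega'(t)}{t}\,\tanh\frac{\nu L}2+O(\varepsilon^3).
\end{align*}
By smooth dependence, the remainder stays $O(\varepsilon^3)$ when differentiated in $L$. Hence, for small $\varepsilon\neq0$,
\begin{equation}\label{concave}
\mathcal I''(2)<0 .
\end{equation}

\subsection{Joining Two Layers}
We construct a field $g(x,y)$, $|y|<3$, of nonnegative symmetric $n\times n$ matrices, periodic in $x$, such that $\Sigma(\sqrt g)$ is divergence free.

In the two layers $1<|y|<3$ put
\[
v(x,y)=v_2(x,|y|-1),\qquad g=\nabla v\otimes\nabla v .
\]
There $\Sigma(\sqrt g)=\omega(|\nabla v|)I-\omega'(|\nabla v|)\nabla v\otimes\nabla v/|\nabla v|$, which is divergence free by \eqref{layer}. On the lines $y=\pm1$ its entries are
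\[
\Sigma_{12}=\pm p_1(x),\qquad\Sigma_{22}=p_2(x).
\]
Here $p_1$ is odd and periodic, and both $p_1$ and $p_2-\sigma_2$ are $O(\varepsilon)$ in $\mathscr C^2$.

In the slab $|y|<1$ define a symmetric $2\times2$ field $T$ by
\[
T_{11}=\sigma_1-\int_0^xp_1,\qquad T_{12}=y\,p_1(x),\qquad T_{22}=p_2(x)+\frac{1-y^2}2\,p_1'(x).
\]
This field is periodic and divergence free, and $T=\diag(\sigma_1,\sigma_2)+O(\varepsilon)$. On $y=\pm1$ its normal components agree with those in the layers.

Consider block diagonal matrices $g=\diag(g',\gamma,0,\dots,0)$, with $g'$ a positive definite $2\times2$ block and $\gamma>0$; if $n=2$, simply $g=g'$. For these, $\Sigma(\sqrt g)$ is block diagonal too. Its upper $2\times2$ block, as a map into the symmetric matrices, is a submersion at $g=\diag(\lambda_i^2)$. Indeed, flexibility provides the two diagonal directions. Rotating $g'$ provides the off-diagonal one, because $\sigma_1\ne\sigma_2$ by \eqref{BE}.

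Fix $\varepsilon$ small. A local right inverse of this submersion gives a continuous periodic field
\[
g=\diag(\lambda_i^2)+O(\varepsilon)\qquad\text{on the closed slab},
\]
for which the upper block of $\Sigma(\sqrt g)$ equals $T$. The lower block does not contribute to the divergence, since nothing depends on $x_3,\dots,x_n$. Therefore
\begin{equation}\label{divfree}
\dv\Sigma(\sqrt g)=0\qquad\text{in }\R\times(-3,3)\times\R^{n-2}.
\end{equation}

\subsection{Translating the Slab}
Let
\[
\mathcal L(x,y,F)=W\big(\sqrt{g(x,y)}\,F^{-1}\big)\det F,\qquad
\mathcal Q[\eta]=\int D_F^2\mathcal L(x,y,I)[D\eta,D\eta].
\]
Note that $D_F\mathcal L(x,y,I)=\Sigma(\sqrt g)$. The form $\mathcal Q$ has bounded coefficients, because $\sqrt g$ stays in a compact set of nonzero matrices.

For small $s$ we define a map $f_s$ which moves only the first two coordinates. In the slab, $f_s(x,y)=(x,y+s)$. In the layers $1\leqslant\pm y\leqslant3$, put $\tau=(|y|-1)/2$ and
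\[
f_s(x,y)=\big(x',\;y+s(1-\tau)\big),\qquad\text{where}\quad V_{2\mp s}(x',\tau)=V_2(x,\tau).
\]
The point $x'$ is well defined because $\partial_xV_L>0$, and $x'=x$ for $\tau=0,1$. So $f_s$ is a bi-Lipschitz homeomorphism with $f_0=\id$. The difference $f_s-\id$ is periodic, vanishes for $|y|=3$, and depends on $s$ in a $\mathscr C^2$ way in the Lipschitz norm.

In the slab $Df_s=I$. The layers are mapped onto layers of widths $2\mp s$, and there $v\circ f_s^{-1}$ is a copy of $v_{2\mp s}$. Integrating over one period in the $(x,y)$-plane, we get
\[
\iint\mathcal L(x,y,Df_s)=\mathcal I(2-s)+\mathcal I(2+s)+\text{const}.
\]
Differentiate twice at $s=0$. The term containing $\partial_s^2f_s$ vanishes by \eqref{divfree}. So, for $\eta_0=\partial_sf_s|_{s=0}$, the value of $\mathcal Q[\eta_0]$ over one period is $2\mathcal I''(2)<0$.

Take $0\not\equiv\psi\in\mathscr C_0^\infty(-1,1)$, and let $\eta_N=\psi(x/N)\prod_{j\geqslant3}\psi(x_j/N)\,\eta_0$. The derivatives of the cutoff are $O(1/N)$. Hence $N^{1-n}\mathcal Q[\eta_N]$ converges to a positive multiple of $\mathcal I''(2)$. Fix $N$ with $\mathcal Q[\eta_N]<0$, and let
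\[
B=(-N,N)\times(-3,3)\times(-N,N)^{n-2}.
\]
The Lipschitz field $\eta_N$ vanishes on $\partial B$. Approximating it in $\Sob^{1,2}$, we find
\begin{equation}\label{Qneg}
\eta\in\mathscr C_0^\infty(B,\R^n)\quad\text{with}\quad\mathcal Q[\eta]<0 .
\end{equation}

\subsection{Folding}
It remains to find a map with $Dh^TDh=g$. The following lemma is known \cite{G,DM,KSS}. We recall its Baire category proof.

\begin{lemma}\label{fold}
Let $U\subset\R^d$ be a box, and let $g$ be continuous and positive definite on $\overline U$. Suppose $u_0\in\mathscr C^1(\overline U,\R^d)$ satisfies $Du_0^TDu_0<g$ on $\overline U$. Then there is a Lipschitz map $u\colon\overline U\to\R^d$ with $u=u_0$ on $\partial U$ and $Du^TDu=g$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\mathcal X_0$ be the set of $w\in u_0+\mathscr C_0^\infty$ with $Dw^TDw<g$, and let $\mathcal X$ be its uniform closure. By convexity, each $w\in\mathcal X$ satisfies $Dw^TDw\leqslant g$ almost everywhere. Let $\Delta(w)$ be the largest eigenvalue of $g-Dw^TDw$. By mollification, the map $w\mapsto Dw\in\mathscr L^2$ is a pointwise limit of continuous maps on $\mathcal X$. It therefore has a point of continuity $u$.

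Let $w\in\mathcal X_0$. At a given point, the least singular value $\varsigma$ of $Dw\,g^{-1/2}$ satisfies $1-\varsigma\geqslant c\,\Delta(w)$, where $c>0$ depends only on $g$. Changing this singular value by at most $(1-\varsigma)/2$ moves $Dw$ along a rank-one segment $Dw+[-1,1]\,a\otimes b$, on which the strict inequality is kept. On finitely many small disjoint cubes, add $j^{-1}\sin(j\,b\cdot x)\,a$ times a cutoff function. For large $j$ this gives $w'\in\mathcal X_0$, as uniformly close to $w$ as we wish, with
\[
\|Dw'-Dw\|_2\geqslant c'\|\Delta(w)\|_2 ,
\]
where $c'>0$ depends only on $g$. Apply this to a sequence in $\mathcal X_0$ converging to $u$. Both sequences of gradients converge to $Du$ in $\mathscr L^2$. Hence $\Delta(u)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{neg}]
Apply Lemma \ref{fold} in $U=(-N,N)\times(-1,1)\times(-N,N)^{d-2}$ to the upper $d\times d$ block of $g$ and to $u_0=(tx+\varepsilon\sin x)\,e_1$. The strict inequality holds because $t<\lambda_1$ and $\varepsilon$ was chosen small.

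Define $h=(u,0)$ in the slab, independently of the remaining variables, and $h=v\,e_1$ in the layers. The traces agree on $y=\pm1$. So $h$ is Lipschitz in $B$ and $Dh^TDh=g$ almost everywhere. By \eqref{divfree}, $h$ is inner-stationary.

With $\eta$ from \eqref{Qneg}, write $(\id+s\eta)^{-1}=\id-s\eta+s^2\eta_1+O(s^3)$, where $\eta_1\in\mathscr C_0^\infty(B,\R^n)$. Changing variables and using \eqref{divfree} again, we obtain
\[
\E[h\circ(\id+s\eta)]=\int_B\mathcal L\big(x,y,D(\id+s\eta)^{-1}\big)=\E[h]+\tfrac12s^2\mathcal Q[\eta]+O(s^3).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmC} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thmC}]
Clearly (A) implies (B). By Proposition \ref{neg}, (B) implies that there is no flexible state. By Lemmas \ref{high} and \ref{plane}, the absence of flexible states is equivalent to (C) and to (D). It remains to deduce (A) from it. The last assertion of the theorem is then Proposition \ref{neg}.

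So let $n=2$, let $h$ be locally Lipschitz and inner-stationary, and let $f$ be untwisted. Define $t$ and $\xi$ from $Dh$ as in Lemma \ref{support}. By \eqref{form}, the field $\Sigma(Dh)$ satisfies the hypotheses of Proposition \ref{LA}. Put $R=W(Dh)-\omega(t)$. Inequality \eqref{supp}, with $A=Dh(f(z))$ and $F=Df(z)$, gives
\[
W\big(D(h\circ f)\big)\geqslant\omega\big(|Df^T\xi(f)|\big)+(R\circ f)\,J_f .
\]
Integrate over an open set $U\Subset\Omega$ containing the support of $f-\id$. Since $f(U)=U$, the last term integrates to $\int_UR$. By \eqref{scalar},
\[
\int_UW\big(D(h\circ f)\big)\geqslant\int_U\big(\omega(t)+R\big)=\int_UW(Dh).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Recall that \eqref{MA} expresses the vanishing of the Jacobian of $(\sigma_1,\sigma_2)$. For (ii), Euler's identity gives $\sigma_1+\sigma_2=0$, so \eqref{MA} holds.

For (i), the integrand $|A|^p$ satisfies (W1)--(W3). If (A) holds, then $n=2$ and, by Lemma \ref{plane}(a), $\sigma_2=(1-p/2)W$ vanishes at $\lambda_1=\lambda_2$. So $p=2$. The converse is a case of (ii).

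For (iii), take
\[
W=\sqrt{1+|A|^2+(\det A)^2}-1=\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}-1 .
\]
Along a rank-one line, $(1,A,\det A)$ traces a line that misses the origin. The Euclidean norm has positive second derivative on such a line, which gives (W3). One computes $(1+\sigma_1)(1+\sigma_2)=1$, so \eqref{MA} holds. Finally, \eqref{inner}, \eqref{form} and \eqref{supp} involve $A$ only through $A^TA$. The proof of (A) therefore applies to maps into $\R^m$.
\end{proof}

\section{The Dirichlet Energy in Multiply Connected Domains}
Now $W(A)=\frac12|A|^2$. Then $\omega(t)=t^2/2$ and, in the notation of Lemma \ref{support},
\[
A^TA=\xi\otimes\xi+\lambda_2^2\,I .
\]
For $A=Dh$ we have $\lambda_2^2=(|h_z|-|h_{\bar z}|)^2$, and in Section \ref{secLA} we have $m=0$ and $\Phi=2h_z\overline{h_{\bar z}}$.

\subsection{Proof of Theorem \ref{thmA}}
The function $\Phi$ is holomorphic. So $\Sigma(Dh)$ is locally bounded, even though $h$ is only in $\Sob^{1,2}_\loc$, and \eqref{scalar} applies. Since $\frac12|Df|^2=J_f+2|f_{\bar z}|^2$,
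\[
\tfrac12|D(h\circ f)|^2=\tfrac12|Df^T\xi(f)|^2+(\lambda_2^2\circ f)\,J_f+2(\lambda_2^2\circ f)\,|f_{\bar z}|^2 .
\]
We also have $\frac12|Dh|^2=\frac12t^2+\lambda_2^2$. Integrating and using \eqref{scalar} proves the inequality. If $J_h\ne0$ almost everywhere and the energies are equal, then $f$ is holomorphic. Being the identity on an open set, it is the identity. \qed

\subsection{Proof of Theorem \ref{thmB}: Sufficiency}
The simply connected case is contained in Theorem \ref{thmA}. In the other case, conformal invariance lets us assume that $\Omega$ is the punctured unit disk and $Dh\in\mathscr L^2(\Omega)$. The integrable function $\varphi=h_z\overline{h_{\bar z}}$ has at most a simple pole at $0$.

The map $\tilde h(w)=h(w^2)$ has finite energy, and a point is removable for such Sobolev maps. Its Hopf product $4w^2\varphi(w^2)$ is holomorphic in the whole disk. A change of variables $f$ lifts through $z=w^2$ to a diffeomorphism $\tilde f$ which equals $w$ near the unit circle and $\pm w$ near $0$. Thus $\tilde f$ is a change of variables in the disk, and Theorem \ref{thmA} gives
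\[
2\big(\E[h\circ f]-\E[h]\big)=\E[\tilde h\circ\tilde f]-\E[\tilde h]\geqslant0 .
\]

\subsection{Proof of Theorem \ref{thmB}: Necessity}
Suppose $\Omega$ is of neither kind. Then the bounded components of $\C\setminus\Omega$ together contain two distinct points, which we normalize to be $\pm1$. There is an analytic Jordan curve $\Gamma\subset\Omega$ whose interior $D$ contains both of them. We shall reproduce the example of Section \ref{secTwist} near $\Gamma$.

As an ellipse with foci $\pm1$ varies, the hyperbolic distance between its foci takes all positive values. So there is a conformal map $G$ of $D$ onto the interior of such an ellipse, with $G(\pm1)=\pm1$. It extends conformally across $\Gamma$. The function $G+\sqrt{G^2-1}$ maps a neighborhood of $\Gamma$ conformally onto a neighborhood of a circle centered at $0$. Its logarithmic derivative is
\[
\frac{G'}{\sqrt{G^2-1}}=\frac{P_0(z)}{\sqrt{z^2-1}} ,
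\]
and has period $2\pi i$ along $\Gamma$. Here $P_0$ is holomorphic near $\overline D$, because $(G^2-1)/(z^2-1)$ is holomorphic and zero free there.

By Runge's theorem we can approximate $P_0$ near $\overline D$ by a polynomial $P$. Multiplying $P$ by a constant close to $1$, we keep the period equal to $2\pi i$. The substitution $z=\cosh w$ shows that $P(z)/\sqrt{z^2-1}$ has the primitive
\[
\zeta=u+i\theta=w+\sum_{k=1}^{\deg P}a_k\sinh kw .
\]
On $\Omega$, this function is well defined up to sign and addition of multiples of $2\pi i$. If the approximation is close enough, a branch of $e^\zeta$ maps some ring in $\Omega$ conformally onto a round annulus centered at $0$.

Let $\Lambda(s)=\operatorname{dist}(s,2\pi\mathbb Z)$. This function is even and periodic, with $|\Lambda'|=1$ almost everywhere. Hence $h=\Lambda(\theta+Nu)$ is single valued, bounded and locally Lipschitz in $\Omega$, and
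\[
h_z\overline{h_{\bar z}}=\frac{(N-i)^2}4\,\frac{P(z)^2}{z^2-1},\qquad
|Dh|^2=(1+N^2)\,\frac{|P(z)|^2}{|z^2-1|} .
\]
Since $\Omega$ is bounded and omits $\pm1$, the map $h$ is a Hopf harmonic in $\Sob^{1,2}(\Omega)$. Let $f$ be the twist \eqref{twist} in the ring, extended by the identity. The computation \eqref{twistenergy} applies unchanged, and gives $\E[h\circ f]<\E[h]$ for large $N$. \qed

\end{document}
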